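\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{step}{Step}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cc}{\mathbf c}
\newcommand{\pp}{\mathbf p}

\begin{document}

\title[Hardy--Sobolev equation with a singular submanifold]{The exact compactness threshold for the Hardy--Sobolev equation with a singular submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a closed Riemannian manifold of dimension $n\ge3$, let $\Sigma\subset M$ be a closed submanifold of dimension $k\le n-2$, and let $s\in(0,2)$. We study the positive solutions of
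\[
\Delta_gu+hu=\frac{u^{2^\star(s)-1}}{d_g(x,\Sigma)^s},\qquad 2^\star(s)=\frac{2(n-s)}{n-2},
\]
where $\Delta_g+h$ is coercive. For $n\ge4$ we identify a function $h_\Sigma$ on $\Sigma$, built from the curvature and the second fundamental form, which decides compactness. If $h<h_\Sigma$ on $\Sigma$, all solutions are uniformly bounded, with no assumption on their energy. If $k\ge1$ and $h>h_\Sigma$ at a single point, the equation with this fixed potential has an unbounded sequence of solutions. For $n=3$ we prove compactness when the mass is positive along $\Sigma$. No symmetry or nondegeneracy is assumed.
\end{abstract}
\maketitle

\section{Introduction and main results}

This paper characterizes the potentials for which the critical Hardy--Sobolev equation is stable, when its singular set is a submanifold of positive dimension.

Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $n\ge3$. Let $\Sigma$ be a nonempty closed embedded submanifold of dimension $0\le k\le n-2$, and put $\rho=d_g(\cdot,\Sigma)$. Given $s\in(0,2)$ and $h\in C^0(M)$, we consider
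\begin{equation}\label{HS}
\Delta_gu+hu=\frac{u^{2^\star(s)-1}}{\rho^s},\qquad u>0\ \text{ in }M,
\end{equation}
with $\Delta_g=-\operatorname{div}_g\nabla$ and $2^\star(s)=2(n-s)/(n-2)$. Solutions are weak solutions in $H^1(M)$; they are H\"older continuous. Testing against a first eigenfunction shows that they can exist only if $\Delta_g+h$ is coercive. We call $h$ \emph{stable} if there are $\eps,C>0$ such that
\[
\|u\|_{C^0(M)}+\|1/u\|_{C^0(M)}\le C
\]
for every solution $u$ of \eqref{HS} with any potential $\eps$-close to $h$ in $C^0(M)$. The solution set of a stable potential is compact in $C^0(M)$.

When $\Sigma=\{x_0\}$ and $n\ge4$, the relevant quantity is
\[
\mathfrak c_{n,s}\Scal_g(x_0),\qquad \mathfrak c_{n,s}=\frac{(n-2)(6-s)}{12(2n-2-s)}.
\]
Jaber \cite{J} found ground states when $h(x_0)$ is below this value. Cheikh-Ali \cite{CA} and Cheikh-Ali and Robert \cite{CAR} studied one-bubble blow-up at it. Cheikh-Ali and Mazumdar \cite{CAM} proved compactness below it, without energy bounds, and in dimension three when the mass at $x_0$ is nonzero. Their theorem is the counterpart of results of Li--Zhu \cite{LZ} and Druet \cite{D} for Yamabe-type equations; see also \cite{KMS}. Its proof relies on the fact that all bubbles have the same centre.

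For $k\ge1$ much less is known. Fall and Thiam \cite{FT} gave a sufficient condition for the existence of ground states when $\Sigma$ is a curve in a Euclidean domain. A doubly critical problem is considered in \cite{DT}, and Henry and Petean \cite{HP} studied \eqref{HS} in the presence of an isoparametric function. We know of no general a priori bound. Bubbles can now move along $\Sigma$ and form clusters. They are not explicit in general, and the second fundamental form perturbs them at an order lower than the one at which $h$ is detected.

Let $A$ be the second fundamental form of $\Sigma$ and $H$ its trace. For orthonormal tangent and normal frames $(e_i)$ and $(e_\beta)$, let
\[
\mathcal R^{\rm mix}=\sum_{i,\beta}\sec_g(e_i,e_\beta),\qquad \mathcal R^\perp=\sum_{\beta\ne\gamma}\sec_g(e_\beta,e_\gamma).
\]
Our threshold is the function on $\Sigma$ given by
\[
h_\Sigma=\begin{cases}\frac16\Scal_g&\text{if }n=4,\\[2pt]
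c_1\Scal_\Sigma+c_2\mathcal R^{\rm mix}+c_3\mathcal R^\perp+c_4|H|^2+c_5|A|^2&\text{if }n\ge5.\end{cases}
\]
The constants depend only on $n,k,s$ and are defined in \eqref{thr}. For $k=0$ one finds $h_\Sigma=\mathfrak c_{n,s}\Scal_g$. When $n=3$, the \emph{mass} $m_h$ is defined by the expansion of the Green's function of $\Delta_g+h$,
\[
G(\xi,x)=\frac1{4\pi d_g(\xi,x)}+m_h(\xi)+o(1)\qquad\text{as }x\to\xi.
\]

\begin{theorem}\label{T1}
Let $0\le k\le n-2$ and let $\Delta_g+h$ be coercive. Assume that either
\begin{itemize}
\item $n\ge4$ and $h<h_\Sigma$ on $\Sigma$, or
\item $n=3$ and $m_h>0$ on $\Sigma$.
\end{itemize}
Then $h$ is stable. In the first case \eqref{HS} also has at least one solution.
\end{theorem}

\begin{theorem}\label{T2}
Let $n\ge4$ and $1\le k\le n-2$, and let $\Delta_g+h$ be coercive. If $h(\xi_0)>h_\Sigma(\xi_0)$ for some $\xi_0\in\Sigma$, then \eqref{HS} has a sequence of solutions $u_j$ with $\|u_j\|_{C^0(M)}\to\infty$.
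\end{theorem}

The potential in Theorem \ref{T2} is fixed and need not be close to $h_\Sigma$. For $s=0$, unbounded sequences with a fixed potential were constructed on the round sphere, by means of its symmetries, in \cite{CWY,VW}. The two theorems together give a complete answer to the stability question.

\begin{corollary}\label{C1}
Let $n\ge4$ and $1\le k\le n-2$, and let $\Delta_g+h$ be coercive. Then $h$ is stable if and only if $h<h_\Sigma$ everywhere on $\Sigma$.
\end{corollary}

In dimension four the threshold thus depends neither on $s$ nor on the shape of $\Sigma$. We do not decide whether the solution set of the single potential $h$ is compact when $\max_\Sigma(h-h_\Sigma)=0$, and we prove no converse to Theorem \ref{T1} when $n=3$ or $k=0$.

The proof of Theorem \ref{T1} follows the general scheme of \cite{LZ,D}, with a radius of influence as in \cite{CAM}. The new ingredient is a Pohozaev expansion, Lemma \ref{poho}. The first-order effect of $A$ is odd in the normal variable, and the linearized operator is coercive on odd functions because $s>0$. An energy estimate for the odd part of the solution then replaces the usual refined pointwise estimates.

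Theorem \ref{T2} is proved by a barycenter argument in the tradition of Bahri--Coron \cite{BC} and Bahri--Brezis \cite{BB}. Its topological scheme is the one used by Chen and Ma \cite{CM} to obtain one solution when $s=0$: equal local masses, atomic measures carried by the fibres of a piecewise linear map, and an intersection number modulo two. Here the energy barrier is derived from the same Pohozaev expansion. Moreover, we make the excess energy of the test functions arbitrarily small, which produces infinitely many critical values.

Section \ref{S2} contains the preliminaries and the definition of $h_\Sigma$. In Section \ref{S3} the main results are deduced from Propositions \ref{blow} and \ref{levels}, which are proved in Sections \ref{S4} and \ref{S5}. We pass to subsequences without further mention, and $c,C$ denote positive constants.

\section{Preliminaries and notations}\label{S2}

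We set
\[
a=\frac{n-2}2,\qquad q=2^\star(s),\qquad p=q-1,\qquad\kappa=\frac q{q-2},
\]
so that $aq=n-s$ and $a(p-1)=2-s$. Points of $\R^n$ are written $x=(z,y)\in\R^k\times\R^{n-k}$, and $\Delta$ is the nonnegative Euclidean Laplacian. The measure $\nu$ is $\rho^{-s}dv_g$ on $M$ and $|y|^{-s}dx$ on $\R^n$. We write $\|\cdot\|_*$ for the norm of $L^q(\nu)$ and $\|\cdot\|_2$ for the unweighted $L^2$ norm. Finally,
\[
Q(u)=\int_M(|\nabla u|^2+hu^2)\,dv_g,\qquad S=\inf_{u\in D^{1,2}(\R^n)\setminus\{0\}}\frac{\|\nabla u\|_2^2}{\|u\|_*^2}.
\]
The constant $S$ is positive and attained \cite{BT}. A partition of unity gives, for every $\eps>0$,
\begin{equation}\label{epsineq}
(S-\eps)\|u\|_*^2\le\|\nabla u\|_2^2+C_\eps\|u\|_2^2\qquad\text{for }u\in H^1(M).
\end{equation}

\subsection*{Fermi coordinates}
At $\xi\in\Sigma$ we take normal coordinates $z$ on $\Sigma$ and a normal frame parallel along the geodesics of $\Sigma$ issuing from $\xi$. In the resulting Fermi coordinates, $\rho=|y|$, $|\nabla\rho|=1$ and $\langle\nabla\rho,\nabla z_i\rangle=0$. With $A_y=(A_{ij}\cdot y)$ we have the classical expansions (see \cite{Gray})
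\begin{align*}
g_{ij}&=\delta_{ij}-2(A_y)_{ij}+(A_y^2)_{ij}-R(e_i,y,e_j,y)-\tfrac13R^\Sigma(e_i,z,e_j,z)+L_{ij}+O(|x|^3),\\
g_{i\beta}&=O(|x|^2),\qquad g_{\beta\gamma}=\delta_{\beta\gamma}-\tfrac13R(e_\beta,y,e_\gamma,y)+O(|x|^3).
\end{align*}
Here $L_{ij}$ is bilinear in $(z,y)$, and $R(X,Y,X,Y)$ has the sign of the sectional curvature. Let $\omega=\sqrt{\det g}$ and $b=\omega g^{-1}$, and let $\omega_l,b_l$ be their Taylor terms of degree $l$. Then
\[
\omega_1=-H\cdot y,\qquad b_1(\nabla u,\nabla u)=-(H\cdot y)|\nabla u|^2+2A_y(\nabla_zu,\nabla_zu).
\]
The words \emph{even} and \emph{odd} always refer to the reflection $(z,y)\mapsto(z,-y)$. Both $\omega_1$ and the tensor $b_1$ are odd.

\subsection*{Elliptic estimates}
Since $\nu(B(x,r))\le Cr^{n-s}$ with $s<2$, the weight $\rho^{-s}$ is in the Kato class. We use the following standard facts, which are uniform in rescaled Fermi charts.
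\begin{itemize}
\item[(E1)] A bounded family with $|\Delta_gu|\le C(1+\rho^{-s})$ is locally bounded in a H\"older space, and is precompact in $C^0_\loc\cap H^1_\loc$.
\item[(E2)] If $|V|\le C(1+\rho^{-s})$, nonnegative solutions of $\Delta_gu=Vu$ satisfy the Harnack inequality, and nonnegative subsolutions satisfy the mean value inequality \cite{CFG}.
\item[(E3)] Suppose that $u\ge0$ satisfies $\Delta_gu\le Cu+\rho^{-s}u^p$ in $B(x,r)$, that $\rho(x)\le Cr$, and that $\eps=\|u\|_{L^q(B(x,r),\nu)}$ is small. Then $r^au(x)\le C'\eps$. This is the Brezis--Kato--Moser iteration, with \eqref{epsineq} in place of the Sobolev inequality.
\item[(E4)] Let $D=\mu+d_g(\xi,\cdot)$ with $\mu>0$. A dyadic decomposition gives, on $M$ and on $\R^n$,
\[
\int\frac{D(x')^{s-2-\tau}}{d_g(x,x')^{n-2}}\,d\nu(x')\le\begin{cases}CD(x)^{-\tau}&\text{if }0<\tau<n-2,\\ C\mu^{n-2-\tau}D(x)^{2-n}&\text{if }\tau>n-2.\end{cases}
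\]
\end{itemize}
By (E1) and (E3), solutions of \eqref{HS} are H\"older continuous. Difference quotients in $z$, which preserve the weight, give $\nabla_zu\in H^1_\loc$. Interior estimates on balls of radius $|y|/2$ give $|y|\nabla^2u\in L^2_\loc$. In particular $x\cdot\nabla u\in H^1_\loc$.

The Green's function of a coercive operator $\Delta_g+h$ is comparable to $d_g^{2-n}$. For $n\ge4$ it equals $((n-2)|\Sp^{n-1}|)^{-1}d_g^{2-n}(1+O(d_g))$; see \cite{DHR}.

\subsection*{Bubbles}
The limiting equation is
\begin{equation}\label{lim}
\Delta u=|y|^{-s}u^p\quad\text{in }\R^n.
\end{equation}
Its positive solutions will be called bubbles. The next statement is known for finite energy solutions. Cao and Li \cite{CL} removed the energy assumption when $s=1$, and we include a short argument that does so for all $s$.

\begin{prop}\label{liou}
Every positive continuous weak solution of \eqref{lim} is a translate in $z$ of $U_\mu=\mu^{-a}U(\cdot/\mu)$, where $\mu>0$ and $U\in D^{1,2}(\R^n)$ has the following properties. It depends only on $(|z|,|y|)$, and
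\[
\max U=U(0)=1,\qquad U(z,0)=(1+c|z|^2)^{-a},\qquad \partial_{|y|}U<0\ \text{ for }y\ne0.
\]
Moreover $|x|^{n-2}U\to c_U>0$ at infinity, and $(n-2)|\Sp^{n-1}|c_U=\int U^pd\nu$. If $n\ge4$, then $U$ is unique and $\|U\|_*^q=S^\kappa=:E$.
\end{prop}

\begin{proof}
Let $u^\lambda(x)=(\lambda/|x|)^{n-2}u(\lambda^2x/|x|^2)$, which solves \eqref{lim} away from $0$. Let $w=(u-u^\lambda)_+$ in $B_\lambda$. This function is bounded and a point has zero capacity, so we may test the difference of the two equations with it. This gives
\[
S\|w\|_*^2\le p\,\|u\mathbf 1_{\{w>0\}}\|_*^{q-2}\|w\|_*^2 .
\]
Thus $w=0$ as soon as $\nu(\{w>0\})$ is small, and in particular for small $\lambda$. If $u\le u^\lambda$ in $B_\lambda$ and $u\not\equiv u^\lambda$, the inequality is strict by the strong maximum principle, and therefore persists for nearby $\lambda$. So either $u\equiv u^\lambda$ for some $\lambda$, or $u\le u^\lambda$ in $B_\lambda$ for all $\lambda$.

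In the second case $|x|^au$ is nondecreasing along rays, so $\int u^qd\nu=\infty$. Also, $x\cdot\nabla u+au$ is a positive solution of the linearized equation in $\{y\ne0\}$. Since $\{y=0\}$ has zero capacity, it follows that $\int|\nabla\phi|^2\ge p\int u^{p-1}\phi^2d\nu$ for all compactly supported $\phi$. As in \cite{F}, take $\phi=u\zeta^\kappa$, where $\zeta$ is a standard cut-off at scale $T$. The equation and H\"older's inequality give
\[
\int u^q\zeta^{2\kappa}d\nu\le C\int|y|^{\frac{2s}{q-2}}|\nabla\zeta|^{2\kappa}dx.
\]
The right side is independent of $T$, a contradiction.

Hence $u\equiv u^\lambda$. So $u\in D^{1,2}$, and $|x|^{n-2}u$ has a positive limit. Testing \eqref{lim} with $\zeta$ identifies this limit. The same argument applies at every centre in $\R^k$, and \cite[Lemma 5.8]{L} then gives the form of $u(z,0)$.

For $k=0$ the remaining assertions are in \cite{CC}. For $k\ge1$, a positive $D^{1,2}$ solution is, after a translation, a function of $(|z|,|y|)$ which is nonincreasing in both variables \cite{FMS}. Strict monotonicity in $|y|$ follows from \eqref{Y} below and the strong maximum principle. The function $V=|y|^aU$ is a finite energy solution of
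\[
\Delta_{\mathbb H^{k+1}}V-\lambda_0V=V^p,\qquad\lambda_0=\tfrac14\big(k^2-(n-k-2)^2\big).
\]
Mancini and Sandeep \cite{MS} proved that such positive solutions are radial and unique up to isometries when $k\ge2$ and $\lambda_0\le k^2/4$, and when $k=1$ and $\lambda_0\le2(p+1)/(p+3)^2$. This covers all cases with $n\ge4$.
\end{proof}

When $n=3$, the letter $U$ denotes whichever such profile occurs in the sequence under consideration.

\begin{lemma}\label{odd}
The operator $\mathcal L=\Delta-p|y|^{-s}U^{p-1}$ is coercive on the odd functions of $D^{1,2}(\R^n)$.
\end{lemma}

\begin{proof}
Differentiating \eqref{lim}, we see that $Y=-\partial_{|y|}U$ satisfies
\begin{equation}\label{Y}
\mathcal LY+(n-k-1)|y|^{-2}Y=s|y|^{-s-1}U^p>0 .
\end{equation}
Let $\phi\in C_c^\infty(\{y\ne0\})$ be odd. It has zero mean on each sphere $\{z\}\times\{|y|=t\}$. Apply the Poincar\'e inequality on these spheres, and then the ground state substitution $\phi=Y\tilde\phi$ in the variables $(z,|y|)$. This yields
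\[
\langle\mathcal L\phi,\phi\rangle\ge s\int|y|^{-s-1}U^pY^{-1}\phi^2dx.
\]
By density, the form is positive on all nonzero odd functions in $D^{1,2}$. The potential term is compact because $U^{p-1}\in L^\kappa(\nu)$, so the form is coercive.
\end{proof}

\subsection*{The threshold}
Let $n\ge5$, and define the odd distribution
\begin{equation}\label{f}
f=\operatorname{div}(b_1\nabla U)+\omega_1|y|^{-s}U^p=2\sum_{i,j}(A_y)_{ij}\partial_{ij}U-H\cdot\nabla_yU.
\end{equation}
It belongs to the dual of $D^{1,2}$, since $|x||\nabla U|\in L^2$. Let $\psi$ be the odd solution of $\mathcal L\psi=f$. We define
\begin{equation}\label{thr}
h_\Sigma=\frac{\langle f,\psi\rangle-\mathcal T}{\int U^2dx},\qquad \mathcal T=\int\Big(b_2(\nabla U,\nabla U)-\frac2q\omega_2|y|^{-s}U^q\Big)dx.
\end{equation}
The term $\langle f,\psi\rangle$ is an $O(k)\times O(n-k)$-invariant quadratic form in $A$, hence a combination of $|H|^2$ and $|A|^2$. To compute $\mathcal T$, note that up to odd terms
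\begin{align*}
\omega_2&=\tfrac12\Big((H\cdot y)^2-|A_y|^2-\sum_iR(e_i,y,e_i,y)\Big)-\tfrac16\operatorname{Ric}^\Sigma(z,z)-\tfrac16\sum_\beta R(e_\beta,y,e_\beta,y),\\
b_2(\nabla U,\nabla U)&=\omega_2|\nabla U|^2+\big(3A_y^2-2(H\cdot y)A_y+R(\cdot,y,\cdot,y)\big)(\nabla_zU,\nabla_zU).
\end{align*}
Put $e_U=|\nabla U|^2-\frac2q|y|^{-s}U^q$ and
\[
\mathfrak m_1=\frac1k\int|z|^2e_U,\qquad\mathfrak m_2=\frac1{n-k}\int|y|^2e_U,\qquad\mathfrak m_3=\frac1{k(n-k)}\int|y|^2|\nabla_zU|^2,
\]
with $\mathfrak m_1=\mathfrak m_3=0$ if $k=0$. Averaging over the angles gives
\begin{equation}\label{T}
\begin{split}
\mathcal T={}&-\frac{\mathfrak m_1}6\Scal_\Sigma+\mathfrak m_2\Big(\frac{|H|^2-|A|^2-\mathcal R^{\rm mix}}2-\frac{\mathcal R^\perp}6\Big)\\
&+\mathfrak m_3\big(3|A|^2-2|H|^2+\mathcal R^{\rm mix}\big).
\end{split}
\end{equation}
For $k=0$, testing \eqref{lim} with $|x|^2U$ and with $|x|^2x\cdot\nabla U$ gives $\mathfrak m_2=6\mathfrak c_{n,s}\int U^2$. So in that case $h_\Sigma=\mathfrak c_{n,s}\Scal_g$.

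\section{Proof of main results}\label{S3}

\begin{proof}[Proof of Theorem \ref{T1}]
The upper bound is Proposition \ref{blow}. The identity $Q(u)=\|u\|_*^q$ and coercivity give $\max u\ge c$, and the lower bound then follows from the Harnack inequality.

For existence, let $n\ge4$ and let $(\lambda_1,\phi_1)$ be the first eigenpair of $\Delta_g+h$. Consider the compact maps
\[
T_t(u)=(\Delta_g+h)^{-1}(tu+\rho^{-s}u^p),\qquad 0\le t\le\lambda_1+1,
\]
on the cone of nonnegative functions in $C^0(M)$. Their fixed points are uniformly bounded, since Proposition \ref{blow}(i) does not require coercivity. For $t=\lambda_1+1$, testing against $\phi_1$ shows that $u=T_t(u)+\theta\phi_1$ has no nonzero solution with $\theta\ge0$. So the fixed point index of $T_t$, and hence of $T_0$, is $0$ on a large ball. The index of $T_0$ on a small ball is $1$. Thus $T_0$ has a nonzero fixed point.
\end{proof}

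\begin{proof}[Proof of Theorem \ref{T2}]
Suppose that the solution set $\mathcal Z$ is bounded in $C^0(M)$. By (E1) and the lower bound above, it is a compact subset of the open cone of positive functions. On this cone the map $u\mapsto u-(\Delta_g+h)^{-1}(\rho^{-s}u^p)$ is real analytic, with Fredholm differential. By Lyapunov--Schmidt reduction, $\mathcal Z$ is locally parametrized by a real analytic set of finite dimension.

If $\|u\|_*^q$ were not locally constant on $\mathcal Z$, the curve selection lemma would give an analytic arc in $\mathcal Z$ along which it is not constant. By the equation, this arc is $C^1$ in $H^1(M)$. It consists of critical points of
\[
I(u)=\tfrac12Q(u)-\tfrac1q\|u_+\|_*^q,
\]
so $I=(\frac12-\frac1q)\|u\|_*^q$ is constant along it, which is absurd. Hence $\|u\|_*^q$ takes finitely many values on $\mathcal Z$. This contradicts Proposition \ref{levels} for small $\eps$.
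\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
One implication is Theorem \ref{T1}. If $h\ge h_\Sigma$ at some point, then Theorem \ref{T2} applies to $h+\eps$ for every $\eps>0$, so $h$ is not stable.
\end{proof}

\section{Controlling the blow-up}\label{S4}

This section establishes the following necessary condition for blow-up.

\begin{prop}\label{blow}
Let $h_\alpha\to h$ in $C^0(M)$, and let $u_\alpha$ solve \eqref{HS} with potential $h_\alpha$. Assume that $\max u_\alpha\to\infty$.
\begin{itemize}
\item[(i)] If $n\ge4$, then $h\ge h_\Sigma$ at some point of $\Sigma$.
\item[(ii)] If $n=3$ and $\Delta_g+h$ is coercive, then $m_h\le0$ at some point of $\Sigma$.
\end{itemize}
\end{prop}

We begin with solutions that are controlled by a single bubble. For later use we allow the potential to be $h_\alpha+\lambda_\alpha$ with constants $\lambda_\alpha\ge0$; these are zero except in Section \ref{S5}. Let $\xi_\alpha\to\xi$ in $\Sigma$ and $\mu_\alpha\to0$. In Fermi coordinates at $\xi_\alpha$, put $v_\alpha(x)=\mu_\alpha^au_\alpha(\mu_\alpha x)$. We assume that, for some radii $r_\alpha=\mu_\alpha R_\alpha$,
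\begin{equation}\label{ctrl}
\begin{gathered}
v_\alpha\to U\ \text{ in }C^0_\loc(\R^n),\qquad v_\alpha\le C_0U\ \text{ in }B_{4R_\alpha},\\
R_\alpha\to\infty,\qquad(1+\lambda_\alpha)r_\alpha^2\le r_0^2 .
\end{gathered}
\end{equation}
Here $r_0$ is a small constant depending only on $(M,g,\Sigma)$, $s$, $U$ and $\|h\|_{C^0}$. We often drop the index $\alpha$.

Let $T\to\infty$ with $T\le R$. The function $T^{n-2}v(T\cdot)$ is bounded by $C|x|^{2-n}$ in $B_4$. By dominated convergence, the nonlinear term in its equation converges to the measure $(n-2)|\Sp^{n-1}|c_U\delta_0$. Consequently, if $(1+\lambda)(\mu T)^2\to0$, then
\begin{equation}\label{far}
T^{n-2}v(Tx)\to c_U|x|^{2-n}+\Phi(x)\quad\text{in }(C^0_\loc\cap H^1_\loc)(B_4\setminus\{0\}),
\end{equation}
with $\Phi$ harmonic in $B_4$. If $T=o(R)$, then $\Phi$ is entire and decays at infinity, so $\Phi=0$.

Fix a smooth nonincreasing function $\eta_0$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Let $\eta=\eta_0(|x|/R)$, and let $w$ be the odd part of $v$. With $b$ and $\omega$ evaluated at $\mu x$, define
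\begin{gather*}
\mathcal B=\int\Big[(x\cdot\nabla v+av)\,b(\nabla v,\nabla\eta)-(x\cdot\nabla\eta)\Big(\frac12b(\nabla v,\nabla v)-\frac{\omega v^q}{q|y|^s}\Big)\Big]dx,\\
\Lambda^2=\int_{B_R}U^2dx,\qquad\delta=R^{-1}\|w\|_{L^2(B_{2R}\setminus B_R)}.
\end{gather*}
By \eqref{ctrl} and Caccioppoli's inequality, $\mathcal B$ and $\delta^2$ are $O(R^{2-n})$. The quantity $\Lambda^2$ is of order $R$ if $n=3$, of order $\log R$ if $n=4$, and of order $1$ if $n\ge5$.

\begin{lemma}\label{poho}
Assume \eqref{ctrl}. If $n=3$ and $\lambda=0$, then $|\mathcal B|\le C(\mu^2\Lambda^2+\delta^2)$. If $n\ge4$, then
\begin{equation}\label{exp}
\big|\mathcal B-(h(\xi)+\lambda-h_\Sigma(\xi))\mu^2\Lambda^2\big|\le o(1+\lambda)\,\mu^2\Lambda^2+C\mu\Lambda\delta .
\end{equation}
The constant $C$ does not depend on the choice of the radii $r_\alpha$.
\end{lemma}

\begin{proof}
With $\tilde h=\mu^2(h_\alpha+\lambda)\omega$, the equation reads
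\[
-\operatorname{div}(b\nabla v)+\tilde hv=\omega|y|^{-s}v^p .
\]

\emph{Size estimates.} Put $N(\phi)=(1+|x|)^2|\nabla\phi|^2+\phi^2$. Caccioppoli's inequality on dyadic annuli gives $\int_{B_{2R}}N(v)\le C\Lambda^2$. The decay of $U$ gives
\[
\int_{B_{2R}}|x|^2U^qd\nu\le C\Lambda^2,\qquad\||x|U^p\|_{L^{q/p}(B_{2R},\nu)}\le C\Lambda .
\]
When $n\ge4$ these two quantities are finite on all of $\R^n$. For $n\ge4$ we also have
\begin{equation}\label{small}
\int_{B_{2R}}N(v-U)=o(\Lambda^2),\qquad\int_{B_{2R}}\varpi(|x|/R)N(v)=o(\Lambda^2)
\end{equation}
for every bounded $\varpi\ge0$ which tends to $0$ at $0$. For $n\ge5$ this follows from (E1) and the summability of the tails. For $n=4$, each dyadic annulus contributes $O(1)$, and those with $1\ll|x|\ll R$ contribute $o(1)$ by \eqref{far}. We shall use that $\mu|x|\le r_0|x|/R$ and $(1+\lambda)\mu^2\le r_0^2R^{-2}$.

\emph{The odd part.} Superscripts $e$ and $o$ denote even and odd parts. Write $(v^p)^o=Vw$, where $0\le V\le CU^{p-1}$ and $V\to pU^{p-1}$ pointwise. For every odd $\phi\in H^1_0(B_{2R})$,
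\begin{equation}\label{oddeq}
\begin{split}
\mathcal Q(w,\phi)&:=\int\Big(b^e(\nabla w,\nabla\phi)+\tilde h^ew\phi-\frac{\omega^eV}{|y|^s}w\phi\Big)dx\\
&\phantom{:}=-\int\Big(b^o(\nabla v^e,\nabla\phi)+\tilde h^ov^e\phi-\frac{\omega^o(v^p)^e}{|y|^s}\phi\Big)dx.
\end{split}
\end{equation}
We have $b^e=\mathrm{Id}+O(r_0^2)$ and $\tilde h^e=O(r_0^2R^{-2})$, and $\omega^eV\mathbf 1_{B_{2R}}\to pU^{p-1}$ in $L^\kappa(\nu)$. By Lemma \ref{odd}, the form $\mathcal Q$ is therefore uniformly coercive on such $\phi$ if $r_0$ is small. Moreover,
\[
b^o=\mu b_1+O(\mu^2|x|^2),\quad\omega^o=\mu\omega_1+O(\mu^2|x|^2),\quad|x||\tilde h^o|\le C\mu|x|/R.
\]
By the size estimates and Hardy's inequality, the right side of \eqref{oddeq} is $O(\mu\Lambda)\|\nabla\phi\|_2$. If $n\ge4$, it equals $\mu\langle f,\phi\rangle+o(\mu\Lambda)\|\nabla\phi\|_2$ by \eqref{small}, where $f$ is given by \eqref{f} at $\xi$. Let $\tilde\eta=\eta_0(|x|/2R)$ and take $\phi=\tilde\eta^2w$. We obtain
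\begin{equation}\label{w1}
\|\nabla(\tilde\eta w)\|_2\le C(\mu\Lambda+\delta).
\end{equation}

For $n\ge5$ let $\psi$ be as in \eqref{thr}. For $n=4$ let
\[
\psi=c_U(1-\eta_0(|x|))\psi_0,\qquad\psi_0=P|x|^{-4},\qquad P=A_y(z,z).
\]
In $\R^4\setminus\{0\}$, direct differentiation gives
\[
\Delta\psi_0=16P|x|^{-6}-2(H\cdot y)|x|^{-4}=\operatorname{div}(b_1\nabla|x|^{-2})=:f_0.
\]
In both cases $\psi$ is odd and satisfies $\|\nabla\psi\|_{L^2(B_{2R})}\le C\Lambda$ and $\|\psi\|_{L^2(B_{2R}\setminus B_R)}=o(R\Lambda)$. It also satisfies
\[
\mathcal Q(\psi,\phi)=\langle f,\phi\rangle+o(\Lambda)\|\nabla\phi\|_2 .
\]
For $n=4$ we use here \eqref{far} for $U$ itself, and the fact that $U^{p-1}\psi\in L^{q/p}(\nu)$. Testing with $\tilde\eta^2(w-\mu\psi)$ now gives
\begin{equation}\label{w2}
\|\nabla(\tilde\eta(w-\mu\psi))\|_2\le o(\mu\Lambda)+C\delta\qquad(n\ge4).
\end{equation}

\emph{The Pohozaev identity.} Test the equation with $\eta(x\cdot\nabla v+av)\in H^1$. The field $x$ is tangent to $\{y=0\}$, so this set gives no boundary term. Using $aq=n-s$, we get
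\[
\mathcal B=\int\eta\Big[\frac12(x\cdot\partial b)(\nabla v,\nabla v)-\frac{x\cdot\partial\omega}{q|y|^s}v^q-\tilde hv(x\cdot\nabla v+av)\Big]dx.
\]
We expand $b$ and $\omega$ at $\xi_\alpha$. By parity, the first-order terms contribute
\[
\mathcal B_1=\mu\int\eta\Big[b_1(\nabla v^e,\nabla w)-\frac{\omega_1}{q|y|^s}(v^q)^o\Big]dx.
\]
Here $(v^q)^o=q\tilde v^pw$, with $\tilde v$ between $v$ and its reflection. By \eqref{w1}, $|\mathcal B_1|\le C\mu\Lambda(\mu\Lambda+\delta)$. When $\lambda=0$ all the other terms are $O(\mu^2\Lambda^2)$. This proves the lemma for $n=3$.

Let $n\ge4$. By \eqref{small}, \eqref{w1} and \eqref{w2}, we may replace $v^e$ and $\tilde v$ by $U$, and $w$ by $\mu\psi$, in $\mathcal B_1$. By \eqref{small}, we may replace $v$ by $U$ in the remaining terms, and discard the Taylor remainders and the oscillation of $h$. The total error is bounded by the right side of \eqref{exp}. Since $-\int\eta U(x\cdot\nabla U+aU)=(1+o(1))\Lambda^2$, we find that, up to this error, $\mathcal B$ equals $(h(\xi)+\lambda)\mu^2\Lambda^2+\mu^2X$, where
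\[
X=\int\eta\Big[b_1(\nabla U,\nabla\psi)-\frac{\omega_1U^p\psi}{|y|^s}+b_2(\nabla U,\nabla U)-\frac{2\omega_2U^q}{q|y|^s}\Big]dx.
\]
If $n\ge5$, then $X\to\mathcal T-\langle f,\psi\rangle$, which proves \eqref{exp}.

If $n=4$, the weighted terms in $X$ are bounded. In the others we replace $U$ by $c_U|x|^{-2}$ and integrate the first one by parts. Then $X/\Lambda^2$ tends to the mean value over $\Sp^3$ of
\[
b_2(\nabla|x|^{-2},\nabla|x|^{-2})-f_0\psi_0 .
\]
The mean of the first term is \eqref{T} with $\mathfrak m_1=\mathfrak m_2=1$ and $\mathfrak m_3=\frac16$. By the Gauss equation
\[
\Scal_g=\Scal_\Sigma-|H|^2+|A|^2+2\mathcal R^{\rm mix}+\mathcal R^\perp,
\]
it equals $\frac16(|A|^2-\Scal_g)$. The means of $P^2$ and $P\,(H\cdot y)$ are $(|H|^2+2|A|^2)/192$ and $|H|^2/24$, so the mean of $f_0\psi_0$ is $\frac16|A|^2$. Thus $X/\Lambda^2\to-\frac16\Scal_g(\xi)$.
\end{proof}

\begin{lemma}\label{sign}
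Assume \eqref{ctrl} with $\lambda=0$ and $r_\alpha\to0$. If $n\ge4$, assume also that $h(\xi)<h_\Sigma(\xi)$. Then the function $\Phi$ in \eqref{far} with $T=R$ satisfies $\Phi(0)\le0$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{poho} with $\eps R$ in place of $R$, where $\eps\in(0,1)$. In all dimensions it gives $\mathcal B\le C\delta^2+o(R^{2-n})$, with $C$ independent of $\eps$. By \eqref{far} and the usual computation for harmonic functions,
\[
R^{n-2}\mathcal B\to2a^2|\Sp^{n-1}|c_U\Phi(0),\qquad R^{n-2}\delta^2\to\eps^{-2}\|\Phi^o\|^2_{L^2(B_{2\eps}\setminus B_\eps)}=O(\eps^n).
\]
Now let $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{blow}]
If $n\ge4$ we argue by contradiction and assume that $h<h_\Sigma$ on $\Sigma$. Put $\mu(\xi)=u_\alpha(\xi)^{-1/a}$. Call $\xi\in\Sigma$ a \emph{peak} if $\mu(\xi)\le1$ and $u_\alpha\le u_\alpha(\xi)$ on $\Sigma\cap B(\xi,\mu(\xi))$. Let $\mathcal S_\alpha$ be a maximal set of peaks such that
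\[
d_g(\xi,\xi')\ge\max(\mu(\xi),\mu(\xi'))\qquad\text{for distinct }\xi,\xi'\in\mathcal S_\alpha.
\]
It is finite. If $\xi'$ is a peak and $d_g(\xi,\xi')<\mu(\xi')$, then $\mu(\xi)\ge\mu(\xi')$. By maximality, every peak $\xi$ therefore satisfies $d_g(\xi,\mathcal S_\alpha)<\mu(\xi)$.

\begin{step}\label{s1}
The set $\mathcal S_\alpha$ is nonempty, and $d_g(x,\mathcal S_\alpha)^au_\alpha(x)\le C$ on $M$.
\end{step}

Set $d_g(\cdot,\emptyset)=\operatorname{diam}M$. If the assertion fails, the maximum of the left side tends to infinity. Let it be attained at $x_\alpha$, and put $t_\alpha=u_\alpha(x_\alpha)^{-1/a}$. Then $t_\alpha=o(d_g(x_\alpha,\mathcal S_\alpha))$, and $u_\alpha\le2^au_\alpha(x_\alpha)$ in the ball of radius $d_g(x_\alpha,\mathcal S_\alpha)/2$ around $x_\alpha$.

Suppose that $\rho(x_\alpha)/t_\alpha\to\infty$. We rescale $u_\alpha/u_\alpha(x_\alpha)$ by the length $\rho(x_\alpha)^{s/2}t_\alpha^{1-s/2}$, which is $o(\rho(x_\alpha))$. In the limit we get a positive solution of $\Delta u=u^p$ in $\R^n$ with $1<p<\frac{n+2}{n-2}$. There is none, by \cite{GS}.

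So $\rho(x_\alpha)=O(t_\alpha)$. Rescaling by $t_\alpha$ at the nearest point of $\Sigma$, we get a bubble. By Proposition \ref{liou}, there is then a peak $\xi$ with $\mu(\xi)$ comparable to $t_\alpha$ and $d_g(\xi,x_\alpha)=O(t_\alpha)$. This contradicts $d_g(\xi,\mathcal S_\alpha)<\mu(\xi)$, and proves Step \ref{s1}.

\smallskip
Let $d_\alpha$ be the minimum of a small fixed radius and of the mutual distances in $\mathcal S_\alpha$. For $\xi\in\mathcal S_\alpha$, Step \ref{s1} and (E2) give a uniform Harnack inequality on the dyadic annuli in $B(\xi,d_\alpha/4)$. The minimum principle gives $\min_{\partial B(\xi,t)}u_\alpha\le Cu_\alpha(\xi)$ for $t\le d_\alpha/4$. Therefore
\begin{equation}\label{locb}
u_\alpha\le Cu_\alpha(\xi)\qquad\text{in }B(\xi,d_\alpha/4).
\end{equation}

\begin{step}\label{s2}
Let $\xi_\alpha\in\mathcal S_\alpha$ and $\mu_\alpha=\mu(\xi_\alpha)$. If $d_\alpha/\mu_\alpha\to\infty$, then $v_\alpha\to U$ locally uniformly, and $v_\alpha\le CU$ for $|x|\le d_\alpha/8\mu_\alpha$.
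\end{step}

By \eqref{locb}, $v_\alpha$ converges to a bubble. This bubble equals $1$ at $0$, and its trace on $\R^k$ has a local maximum there, so it is $U$. Let $R_\alpha\to\infty$ be the largest radius, not exceeding $d_\alpha/8\mu_\alpha$, such that $v_\alpha\le2U$ in $B_{R_\alpha}$. By the Harnack inequality, it suffices to exclude the case $\mu_\alpha R_\alpha=o(d_\alpha)$.

In that case \eqref{ctrl} holds, again by the Harnack inequality, and the convergence \eqref{far} with $T=R$ extends to $\R^n\setminus\{0\}$. So $\Phi$ is entire and bounded below, hence constant. The definition of $R_\alpha$ forces $\Phi=c_U>0$. This contradicts Lemma \ref{sign}.

\begin{step}\label{s3}
We have $\liminf d_\alpha>0$.
\end{step}

Suppose that $d_\alpha\to0$, and choose $\xi_\alpha,\xi'_\alpha\in\mathcal S_\alpha$ at distance $d_\alpha$. In Fermi coordinates at $\xi_\alpha$, put $\tilde u_\alpha(x)=r_\alpha^au_\alpha(r_\alpha x)$ with $r_\alpha=d_\alpha/32$. The rescaled sets $\mathcal S_\alpha$ converge locally to a discrete set $\mathcal S\subset\R^k$, which contains $0$ and the limit $e\ne0$ of $\xi'_\alpha$. Off $\mathcal S$, the functions $\tilde u_\alpha$ are locally bounded and satisfy the Harnack inequality.

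By the separation property of $\mathcal S_\alpha$, the value of $\tilde u_\alpha$ at each of these peaks has a limit in $(0,\infty]$. If the limit is finite, then $\tilde u_\alpha$ is bounded above and below near the peak, by \eqref{locb} and (E2). If it is infinite, then $\tilde u_\alpha\to0$ in a punctured neighbourhood, by Step \ref{s2}. So the same case occurs at all points of $\mathcal S$.

In the finite case, $\tilde u_\alpha$ converges to a bubble whose trace on $\R^k$ has local maxima at both $0$ and $e$. This contradicts Proposition \ref{liou}.

In the infinite case, $(r_\alpha/\mu_\alpha)^a\tilde u_\alpha$ converges to a positive harmonic function $c_U|x|^{2-n}+\Phi$ on $\R^n\setminus\mathcal S$. By Step \ref{s2} and \eqref{far} at $\xi_\alpha'$, the sequence normalized with $\mu(\xi'_\alpha)$ instead of $\mu_\alpha$ also has a finite positive limit, with a pole at $e$. The two limits are proportional, so $\Phi$ has a pole at $e$. Thus $\Phi$ is a nonzero superharmonic function on $\R^n$ with $\liminf_{\infty}\Phi\ge0$. Hence $\Phi(0)>0$, contradicting Lemma \ref{sign}.

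\begin{step}
Conclusion.
\end{step}

By Step \ref{s3}, the cardinality of $\mathcal S_\alpha$ is bounded. By Step \ref{s1} and \eqref{locb}, there are $\xi_\alpha\in\mathcal S_\alpha$ with $\mu_\alpha\to0$. Step \ref{s2} gives \eqref{ctrl} for every small fixed radius $r$.

If $n\ge4$, then $\mathcal B$ and $\delta^2$ are $O(\mu^{n-2})=o(\mu^2\Lambda^2)$. So \eqref{exp} yields $h(\xi)=h_\Sigma(\xi)$, a contradiction. This proves (i).

If $n=3$, then $\mu^{-1/2}u_\alpha$ converges, away from a finite set, to a positive solution $W$ of $\Delta_gW+hW=0$. As in \eqref{far}, its source at $\xi$ is $4\pi c_U\delta_\xi$. Its other sources are nonnegative, so $W\ge4\pi c_UG(\xi,\cdot)$. Near $\xi$ we can therefore write
\[
W=\frac{c_U}{d_g(\xi,\cdot)}+W_0,\qquad W_0(\xi)\ge4\pi c_Um_h(\xi),
\]
with $W_0\in W^{2,t}$ for all $t<3$. In Fermi coordinates,
\[
d_g(\xi,x)^{-1}=|x|^{-1}+\tfrac12A_y(z,z)|x|^{-3}+O(|x|),
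\]
and the remainder has bounded gradient. The odd part of $W$ is thus bounded, so $\limsup\delta^2/\mu\le Cr$. Since also $\mu\Lambda^2\le Cr$, Lemma \ref{poho} gives $|\lim\mathcal B/\mu|\le Cr$.

On the other hand, $\lim\mathcal B/\mu$ is the quadratic part of $\mathcal B$ evaluated on $W$ at radius $r$. The terms that are linear in $A$ and do not involve $W_0$ vanish by parity. So this quantity tends to $2\pi c_UW_0(\xi)$ as $r\to0$. Hence $W_0(\xi)=0$ and $m_h(\xi)\le0$. This proves (ii).
\end{proof}

\section{Non-compactness above the threshold}\label{S5}

In this section the assumptions of Theorem \ref{T2} are in force. Recall that $E=S^\kappa$ is the value of $\|U\|_*^q$.

\begin{prop}\label{levels}
For every $\eps\in(0,E)$, equation \eqref{HS} has a solution $u$ with $\|u\|_*^q\in(0,\eps]+E\mathbb Z$.
\end{prop}

We work with $J=Q^\kappa$ on the manifold $\mathcal N=\{u\in H^1(M):\|u_+\|_*=1\}$. We shall find Palais--Smale sequences of $J$ at levels slightly above $KE$, for a large integer $K$. The first step is a local sharp inequality. It is proved by a penalization argument of the kind used by Hebey and Vaugon \cite{HV}.

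\begin{lemma}\label{sharp}
There are $c_0>0$ and a ball $B=B(\xi_0,r_1)$ such that $\Delta_g+h-2c_0$ is coercive on $M$ and
\[
Q(u)-2c_0\|u\|_2^2\ge S\|u\|_*^2\qquad\text{for all }u\in H^1_0(B).
\]
\end{lemma}

\begin{proof}
For small $c_0$, choose a continuous $\hat h\ge h-3c_0$, with equality near $\xi_0$, such that $\hat h>h_\Sigma$ on $\Sigma$ and $\Delta_g+\hat h$ is coercive. Let $\hat Q$ be its quadratic form, and put
\[
S_\alpha=\inf\{\hat Q(u)+\alpha\|u\|_2^q:\ \|u\|_*=1\}.
\]
It suffices to show that $S_\alpha\ge S$ for some $\alpha$. Indeed, if $u$ is supported in a small enough ball and $\|u\|_*=1$, then $\alpha\|u\|_2^{q-2}\le c_0$.

Suppose that $S_\alpha<S$ for all $\alpha$. Let $u$ be the weak limit of a minimizing sequence, and let $t=\|u\|_*$. The Brezis--Lieb lemma and \eqref{epsineq} give
\[
S_\alpha\ge\hat Q(u)+\alpha\|u\|_2^q+S(1-t^q)^{2/q}\ge t^qS_\alpha+S(1-t^q).
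\]
So $t=1$, and there is a nonnegative minimizer. As $\alpha\to\infty$ the $L^2$ norm of the minimizer tends to $0$. By \eqref{epsineq}, $\hat Q(u)\to S$ and $\alpha\|u\|_2^q\to0$. Suitable multiples $u_\alpha$ of the minimizers are bounded in $H^1$ and solve \eqref{HS} with potential $\hat h+\lambda_\alpha$, where
\[
\lambda_\alpha\ge0,\qquad\|u_\alpha\|_*^q\to E,\qquad(1+\lambda_\alpha)\|u_\alpha\|_2^2\to0.
\]

Let $x_\alpha$ be a maximum point of $u_\alpha$. Then $t_\alpha=u_\alpha(x_\alpha)^{-1/a}\to0$. Put $\ell_\alpha=t_\alpha\max(1,\rho(x_\alpha)/t_\alpha)^{s/2}$. The mean value inequality and the Sobolev inequality give
\[
c\,\ell_\alpha^nt_\alpha^{2-n}\le\int_{B(x_\alpha,\ell_\alpha/2)}u_\alpha^2\,dv_g\le C\ell_\alpha^2 .
\]
Hence $\rho(x_\alpha)=O(t_\alpha)$ and $\lambda_\alpha t_\alpha^2\to0$. So $v_\alpha\to U$ for suitable $\xi_\alpha\to\xi$ in $\Sigma$ and $\mu_\alpha=t_\alpha$.

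This bubble carries all of $\|u_\alpha\|_*^q$. Put $D=\mu+d_g(\xi_\alpha,\cdot)$. By (E3), for every $\theta>0$ there is $T$ such that $D^au_\alpha\le\theta$ outside $B(\xi_\alpha,T\mu)$. The Green's function of $\Delta_g+\hat h+\lambda_\alpha$ is at most $Cd_g^{2-n}$, uniformly in $\alpha$. Fix $\tau<n-2$ with $p\tau>n-s$, and let $M_\alpha=\max\mu^{a-\tau}D^\tau u_\alpha$. Green's formula and (E4) give
\[
M_\alpha\le C_T+C\theta^{p-1}M_\alpha,
\]
so $M_\alpha$ is bounded. Inserting this bound in Green's formula and using the second case of (E4), we get $u_\alpha\le C\mu^aD^{2-n}$.

Thus \eqref{ctrl} holds with $r_\alpha=r_0(1+\lambda_\alpha)^{-1/2}$. Since $n\ge4$, both $\mathcal B$ and $\delta^2$ are negligible compared with $(1+\lambda)\mu^2\Lambda^2=r_0^2R^{-2}\Lambda^2$. Then \eqref{exp} gives $\hat h(\xi)-h_\Sigma(\xi)+\lambda=o(1+\lambda)$, which is impossible.
\end{proof}

Let $\Omega=\Sigma\cap B(\xi_0,r_1/4)$. The inequality extends to several balls at once, with no loss from their interaction.

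\begin{lemma}\label{multi}
Given $K$ and $d_0>0$, the following holds for all small $r$. If $\xi_1,\dots,\xi_K\in\Omega$ have mutual distances at least $d_0$, then
\[
Q(u)\ge S\sum_i\|u\|^2_{L^q(B(\xi_i,r),\nu)}+c_0\|u\|_2^2\qquad\text{for all }u\in H^1(M).
\]
\end{lemma}

\begin{proof}
Let $G'$ be the Green's function of $\Delta_g+h-c_0$ on $M$. Let $G'_B$ and $G''_B$ be the Dirichlet Green's functions on $B$ of $\Delta_g+h-c_0$ and $\Delta_g+h-2c_0$. For $x,x'\in B(\xi_0,r_1/2)$, the difference $G'-G'_B$ is bounded. Since $n\ge4$,
\[
(G''_B-G'_B)(x,x')=c_0\int_BG''_B(x,\cdot)\,G'_B(\cdot,x')\,dv_g\ge c\log\frac1{d_g(x,x')}-C.
\]
Write $B_i=B(\xi_i,r)$. We have $G'\le C_1$ on $B_i\times B_j$ for $i\ne j$, with $C_1$ independent of $r\le d_0/4$. For small $r$ we also have $G''_B-G'\ge KC_1$ on $B_i\times B_i$. So if $f_i\ge0$ is supported in $B_i$ and $F=\sum f_i$, then
\[
\iint G'FF\,d\nu\,d\nu\le\sum_i\iint G''_Bf_if_i\,d\nu\,d\nu\le S^{-1}\sum_i\|f_i\|^2_{L^{q/p}(\nu)}.
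\]
The last inequality is the dual form of Lemma \ref{sharp}.

Let $n_i=\|u\|_{L^q(B_i,\nu)}$, and take $f_i=n_i^{2-q}|u|^p\mathbf 1_{B_i}$, or $f_i=0$ if $n_i=0$. The norm of $f_i$ is $n_i$, and $\int F|u|\,d\nu=\sum n_i^2$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum n_i^2\Big)^2\le\big(Q(u)-c_0\|u\|_2^2\big)\,S^{-1}\sum n_i^2.\qedhere
\]
\end{proof}

Take a smooth triangulation of $\Sigma$ in which some $k$-simplex $\Omega_0$ lies in $\Omega$. We identify the interior of $\Omega_0$ with an open subset of $\R^k$ through its affine coordinates. Choosing generic values at the vertices, we obtain a continuous map
\[
\pi:\Sigma\to\R^{k-1}
\]
which is affine of rank $k-1$ on each $k$-simplex. Every fibre of $\pi$ is a union of a bounded number of arcs of bounded length.

We now introduce a compact family of configurations by the classical construction of iterated antipodal pairs. Let $\mathcal C_0$ consist of the single set $\{0\}\subset\R^k$, and let
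\[
\mathcal C_{j+1}=\big\{(e+\tfrac1{10}\cc)\cup(-e+\tfrac1{10}\cc'):\ e\in\Sp^{k-1},\ \cc,\cc'\in\mathcal C_j\big\}.
\]
With $K=2^j$, the set $\mathcal C_j$ is a closed manifold of dimension $(K-1)(k-1)$. Its elements are sets of $K$ points with centroid $0$.

A surjective linear map $\ell:\R^k\to\R^{k-1}$ is constant on exactly one $\cc\in\mathcal C_j$, and this is a nondegenerate zero of $\cc\mapsto(\ell(\xi))_{\xi\in\cc}$. Indeed, the mean of $\ell$ on the first half of $\cc$ is $\ell(e)$, whose zeros on $\Sp^{k-1}$ are one nondegenerate antipodal pair. The claim follows by induction on the two halves.

Let $\mathcal C$ be a scaled and translated copy of $\mathcal C_j$ in the interior of $\Omega_0$. Choose $r$ so small that Lemma \ref{multi} holds for all $\cc\in\mathcal C$. We also require the balls $B(\xi,2r)$, $\xi\in\cc$, to be disjoint and to be mapped into the interior of $\Omega_0$ by the nearest point projection $\mathrm{pr}$ onto $\Sigma$.

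Let $\chi_\xi=\cos\big(\frac\pi2(1-\eta_0(d_g(\xi,\cdot)/r))\big)$. For $u\in\mathcal N$ and $\xi\in\cc$, define
\begin{gather*}
\mathsf m_\xi=\int(\chi_\xi u_+)^qd\nu,\qquad\mathsf b_\xi=\int(\mathrm{pr}(x)-\xi)(\chi_\xi u_+)^qd\nu\in\R^k,\\
\sigma_\cc(u)=\int\min\big(1,2d_g(x,\cc)/r\big)u_+^qd\nu.
\end{gather*}
We say that $u$ is \emph{balanced at} $\cc$ if all the $\mathsf m_\xi$ are equal and all the $\mathsf b_\xi$ vanish.

\begin{lemma}\label{barrier}
There are $\tau_0\in(0,1)$ and $\delta_0>0$, depending on $K$, such that the following holds for every $u\in\mathcal N$ balanced at some $\cc\in\mathcal C$. If $\sigma_\cc(u)\le\tau_0$, then $J(u)\ge KE$. If $\sigma_\cc(u)=\tau_0$, then $J(u)\ge KE+\delta_0$.
\end{lemma}

\begin{proof}
Since $Q(u)\ge Q(u_+)$, we may assume that $u\ge0$. Put
\[
\chi=\sum_\xi\chi_\xi,\qquad\tilde\chi=\sqrt{1-\chi^2},\qquad\mathsf d=1-\sum_\xi\mathsf m_\xi,\qquad X=Q(u)-SK^{1/\kappa}.
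\]
The function $\tilde\chi$ is Lipschitz and is supported where $d_g(\cdot,\cc)\ge r/2$. Since $1-\chi^q\le\frac q2\tilde\chi^2$, H\"older's inequality and coercivity give
\begin{equation}\label{def}
\mathsf d\le C\sigma_\cc(u)^{1/\kappa}Q(\tilde\chi u).
\end{equation}
The masses are equal, so $\sum\mathsf m_\xi^{2/q}\ge K^{1/\kappa}(1-\mathsf d)$. Apply Lemma \ref{multi} to $u$ and to $\chi u$, and use $Q(u)\ge Q(\chi u)+Q(\tilde\chi u)-C\|u\|_2^2$. We obtain
\[
X\ge c_0\|u\|_2^2-C\mathsf d,\qquad X\ge Q(\tilde\chi u)-C\mathsf d-C\|u\|_2^2.
\]
Add a small multiple of the second inequality to the first, and then take $\tau_0$ small in \eqref{def}. This gives
\[
X\ge c\big(\|u\|_2^2+Q(\tilde\chi u)\big),
\]
which proves the first assertion.

If the second assertion fails, there is a sequence of balanced pairs $(u,\cc)$ with $\sigma_\cc(u)=\tau_0$ and $X\to0$. Then $\|u\|_2\to0$ and $\mathsf d\to0$. By \eqref{epsineq}, each $\chi_\xi u$ satisfies $\|\chi_\xi u\|_*^q\to1/K$ and $\|\nabla(\chi_\xi u)\|_2^2\to SK^{-2/q}$. By the concentration-compactness lemma \cite{Lions}, the measure $(\chi_\xi u)^qd\nu$ converges to a single atom. This atom lies on $\Sigma$, because the embedding is compact away from $\Sigma$. The condition $\mathsf b_\xi=0$ places it at the limit of $\xi$. Hence $\sigma_\cc(u)\to0$, a contradiction.
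\end{proof}

We turn to the test functions. For $\xi\in\Sigma$, let $F_{\xi,\mu}=\eta_0(|x|/r_2)U_\mu(x)$ in Fermi coordinates at $\xi$, where $r_2$ is small and fixed. This function does not depend on the choice of frames. Put
\[
W_{\xi,\mu}=(\Delta_g+h)^{-1}(\rho^{-s}F_{\xi,\mu}^p).
\]
Let $\overline{\mathcal P}$ be the compact space of probability measures $\pp=\sum_{i=1}^Kt_i\delta_{x_i}$ on $\Sigma$ with at most $K$ atoms. Let $\mathcal P$ be the manifold of those with exactly $K$ atoms; it has dimension $Kk+K-1$. We denote by $u_{\pp,\mu}\in\mathcal N$ the normalization of $\sum t_iW_{x_i,\mu}$. It depends continuously on $(\pp,\mu)$.

\begin{lemma}\label{test}
Let $\eps\in(0,E)$. There are $K=2^j$ and $\mu_+>0$ such that, for all $\mu\le\mu_+$:
\begin{itemize}
\item[(i)] $J(u_{\pp,\mu})\le KE+CK\mu\le KE+\eps$ for all $\pp\in\overline{\mathcal P}$;
\item[(ii)] $J(u_{\pp,\mu})<KE$ if $\pp\notin\mathcal P$;
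\item[(iii)] $J(u_{\pp,\mu_+})<KE$ if $\pi$ is constant on the atoms of $\pp$.
\end{itemize}
Moreover, $W_{\xi,\mu}^q\,d\nu\rightharpoonup E\delta_\xi$ as $\mu\to0$, uniformly in $\xi$.
\end{lemma}

\begin{proof}
Let $D=\mu+d_g(\xi,\cdot)$. The Green's function bounds and (E4) show that $W=W_{\xi,\mu}$ is comparable to $\mu^aD^{2-n}$ on $M$. In the Fermi chart, $G(x,x')\,dv_g(x')$ equals the Euclidean kernel times $1+O(|x|+|x'|)$, and the cut-off is $1+O(|x'|)$. Comparing with the Euclidean Green's formula for $U_\mu$, and using (E4) with $\tau=n-3$, we get
\[
|W-U_\mu|\le CDU_\mu\qquad\text{on the support of }F_{\xi,\mu}.
\]
The last assertion of the lemma follows. It also follows that $V=F_{\xi,\mu}^p/W$ satisfies $V^\kappa\le(1+CD)U_\mu^q$, and that
\[
\int V^\kappa d\nu\le E+C\mu,\qquad\int_{B(\xi,\mu)}V^\kappa d\nu\ge c.
\]

Let $u=\sum t_iW_i$ and $\theta_i=t_iW_i/u$, where the index $i$ refers to the point $x_i$. Then $Q(u)=\int u^2\sum\theta_iV_i\,d\nu$. As in \cite{BC}, the inequalities of H\"older and Jensen give
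\begin{equation}\label{BCineq}
J(u_{\pp,\mu})\le\sum_i\int\theta_iV_i^\kappa d\nu\le K(E+C\mu)-\sum_i\int(1-\theta_i)V_i^\kappa d\nu .
\end{equation}
The constants here do not depend on $K$. Take $\mu_+=\eps'/K$, where $\eps'\in(0,1)$ satisfies $C\eps'\le\eps$. This gives (i), and the same bound with $K-1$ atoms gives (ii).

For (iii) we may assume that $\pp\in\mathcal P$. For large $K$, any fibre of $\pi$ can be partitioned into at most $K/2$ sets of diameter at most $C/K$. So for at least $K/2$ indices $i$ there is $l\ne i$ with $t_l\ge t_i$ and $d_g(x_i,x_l)\le C\mu_+/\eps'$. For such $i$, on $B(x_i,\mu_+)$,
\[
1-\theta_i\ge\frac{W_l}{W_i+W_l}\ge c(\eps')^{n-2}.
\]
By \eqref{BCineq}, $J(u_{\pp,\mu_+})\le KE+\eps-c(\eps')^{n-2}K$. This is less than $KE$ for large $K$.
\end{proof}

The last ingredient is Struwe's energy quantization \cite{St}, in the present setting.

\begin{lemma}\label{PS}
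If $J$ has a Palais--Smale sequence on $\mathcal N$ at level $c$, then $c=\|u\|_*^q+NE$, where $N\ge0$ is an integer and $u$ is either $0$ or a solution of \eqref{HS}.
\end{lemma}

\begin{proof}
Multiplying by $Q^{1/(q-2)}$, we get a bounded sequence with $I'(u_j)\to0$ and $\|(u_j)_+\|_*^q\to c$. Its weak limit $u$ is $0$ or a solution. By the Brezis--Lieb lemma, $w_j=u_j-u$ satisfies
\[
w_j\rightharpoonup0,\qquad I'(w_j)\to0,\qquad\|(w_j)_+\|_*^q\to c-\|u\|_*^q .
\]
Suppose that the last limit is positive. Choose balls $B(x_j,t_j)$ on which the integral of $(w_j)_+^q\,d\nu$ equals a small fixed $\eps_1$ and is maximal among the balls of radius $t_j$. Testing with cut-offs of $w_j$ and using \eqref{epsineq} shows that $t_j\to0$.

If $\rho(x)\ge2t$, then the Sobolev inequality gives $\int_{B(x,t)}|w_j|^qd\nu\le C(t/\rho(x))^s$. Hence $\rho(x_j)=O(t_j)$. We rescale by $t_j$ in Fermi coordinates at $\mathrm{pr}(x_j)$, and let $w$ be the weak limit. Since $\eps_1$ is small, testing with cut-offs of $w_j-w$ shows that the convergence is locally strong. So $w$ is a nonzero $D^{1,2}$ solution of $\Delta w=|y|^{-s}w_+^p$. It is therefore a bubble, and $\|w\|_*^q=E$.

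Subtract from $w_j$ a cut-off rescaling of $w$. By the Brezis--Lieb lemma, the new sequence has the same three properties, with the last limit lowered by $E$. The process stops after finitely many steps.
\end{proof}

\begin{proof}[Proof of Proposition \ref{levels}]
Suppose that the proposition fails for some $\eps$. Take $K$ and $\mu_+$ from Lemma \ref{test}. Then take $\mathcal C$, $\tau_0$ and $\delta_0$ as in Lemma \ref{barrier}, with $\delta_0<\eps$.

By Lemma \ref{PS}, $J$ has no Palais--Smale sequence at any level in $(KE,KE+\eps]$. The deformation lemma gives a homotopy $(\Theta_t)_{0\le t\le1}$ of $\{J\le KE+\eps\}$ which starts at the identity, does not increase $J$, and ends in $\{J\le KE+\delta_0/2\}$.

Let $\mu_-<\mu_+$ be small, and let $\mu(t)$ run from $\mu_-$ to $\mu_+$ as $t$ runs from $1$ to $2$. For $\pp\in\overline{\mathcal P}$, define
\[
\gamma_t(\pp)=\begin{cases}\Theta_t(u_{\pp,\mu_-})&\text{if }0\le t\le1,\\ \Theta_1(u_{\pp,\mu(t)})&\text{if }1\le t\le2.\end{cases}
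\]
If $\mu_-$ is small enough, Lemma \ref{test}(i) gives $J(\gamma_t(\pp))<KE+\delta_0$ for all $\pp$ and $t$.

On $\mathcal P\times\mathcal C$ consider
\[
\Psi_t(\pp,\cc)=\Big(\big(\pi(x_i)-\bar\pi\big)_i,\ \big(\mathsf m_\xi-\bar{\mathsf m}\big)_{\xi\in\cc},\ (\mathsf b_\xi)_{\xi\in\cc}\Big).
\]
Here the bars denote arithmetic means, and $\mathsf m_\xi,\mathsf b_\xi$ are evaluated at $\gamma_t(\pp)$. The entries are indexed by the atoms of $\pp$ and the points of $\cc$. So $\Psi_t$ is a continuous section of a vector bundle of rank
\[
(K-1)(k-1)+(K-1)+Kk=\dim(\mathcal P\times\mathcal C).
\]

Let $\mathcal O$ be the open set of those $(\pp,\cc,t)$ with $\sigma_\cc(\gamma_t(\pp))<\tau_0$. We claim that the zeros of $\Psi$ in $\mathcal O$ form a compact set. At a limit of zeros in $\overline{\mathcal P}\times\mathcal C\times[0,2]$, the function $\gamma_t(\pp)$ is balanced and $\sigma_\cc\le\tau_0$. Lemma \ref{barrier} gives $J\ge KE$, so $\pp\in\mathcal P$ by Lemma \ref{test}(ii). It also excludes $\sigma_\cc=\tau_0$, because $J<KE+\delta_0$. This proves the claim.

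By Lemmas \ref{barrier} and \ref{test}(iii), there is no zero in $\mathcal O$ with $t=2$. By homotopy invariance, the degree modulo two of $\Psi_0$ on its slice of $\mathcal O$ is $0$.

We now compute this degree for small $\mu_-$. As $\mu_-\to0$, locally uniformly on $\mathcal P$,
\[
u_{\pp,\mu_-}^q\,d\nu\rightharpoonup\sum_i\hat t_i\delta_{x_i},\qquad\hat t_i=t_i^q\Big/\sum_lt_l^q .
\]
So $\Psi_0$ converges locally uniformly to the section $\Psi_*$ defined with this limit measure.

Consider a sequence of zeros of $\Psi_0$ in $\mathcal O$, with $\mu_-\to0$. Each $\mathsf m_\xi$ is at least $(1-\tau_0)/K$, and all the mass concentrates at the limits of the $x_i$. So each of the $K$ disjoint closed balls $\overline B(\xi,r)$ contains exactly one of these limits, and it has positive weight. Thus the sequence converges in $\mathcal P\times\mathcal C$ to a zero of $\Psi_*$ with all $\mathsf m_\xi>0$.

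At such a zero, the equations $\mathsf b_\xi=0$ say that the atoms of $\pp$ are the points of $\cc$. The equality of the masses then says that $t_i=1/K$. Finally $\pi$, which is affine on $\Omega_0$, must be constant on $\cc$. There is exactly one such pair $(\pp,\cc)$, and $\sigma_\cc=0$ there.

Near this pair, with the atom $x_i$ close to $\xi_i\in\cc$,
\[
\Psi_*=\big(\pi(x_i)-\bar\pi,\ \hat t_i-1/K,\ \hat t_i(x_i-\xi_i)\big)_i .
\]
By the property of $\mathcal C_j$ established above, this zero is nondegenerate. Hence the degree of $\Psi_0$ is $1$ for small $\mu_-$. This contradiction proves the proposition.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BT} M. Badiale and G. Tarantello, \emph{A Sobolev--Hardy inequality with applications to a nonlinear elliptic equation arising in astrophysics}, Arch. Ration. Mech. Anal. 163 (2002).
\bibitem{BB} A. Bahri and H. Brezis, \emph{Non-linear elliptic equations on Riemannian manifolds with the Sobolev critical exponent}, in Topics in Geometry, Birkh\"auser, 1996.
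\bibitem{BC} A. Bahri and J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. 41 (1988).
\bibitem{CL} D. Cao and Y. Y. Li, \emph{Results on positive solutions of elliptic equations with a critical Hardy--Sobolev operator}, Methods Appl. Anal. 15 (2008).
\bibitem{CA} H. Cheikh-Ali, \emph{The second best constant for the Hardy--Sobolev inequality on manifolds}, Pacific J. Math. 316 (2022).
\bibitem{CAM} H. Cheikh-Ali and S. Mazumdar, \emph{Compactness for the Hardy--Sobolev equation on manifolds}, arXiv:2509.05255.
\bibitem{CAR} H. Cheikh-Ali and F. Robert, \emph{Ground-state blowing-up solutions for a Hardy--Sobolev equation on a manifold}, arXiv:2505.05201.
\bibitem{CM} H. Chen and L. Ma, \emph{Positive solutions of Yamabe-type equations with general potentials}, arXiv:2610.34417.
\bibitem{CWY} W. Chen, J. Wei and S. Yan, \emph{Infinitely many solutions for the Schr\"odinger equations in $\R^N$ with critical growth}, J. Differential Equations 252 (2012).
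\bibitem{CFG} F. Chiarenza, E. Fabes and N. Garofalo, \emph{Harnack's inequality for Schr\"odinger operators and the continuity of solutions}, Proc. Amer. Math. Soc. 98 (1986).
\bibitem{CC} K. S. Chou and C. W. Chu, \emph{On the best constant for a weighted Sobolev--Hardy inequality}, J. London Math. Soc. 48 (1993).
\bibitem{DT} A. Diatta and E. H. A. Thiam, \emph{A doubly critical elliptic problem with submanifold singularities}, arXiv:2604.12412.
\bibitem{D} O. Druet, \emph{Compactness for Yamabe metrics in low dimensions}, Int. Math. Res. Not. (2004).
\bibitem{DHR} O. Druet, E. Hebey and F. Robert, \emph{Blow-up theory for elliptic PDEs in Riemannian geometry}, Princeton Univ. Press, 2004.
\bibitem{FMS} I. Fabbri, G. Mancini and K. Sandeep, \emph{Classification of solutions of a critical Hardy--Sobolev operator}, J. Differential Equations 224 (2006).
\bibitem{FT} M. M. Fall and E. H. A. Thiam, \emph{Hardy--Sobolev inequality with singularity a curve}, arXiv:1702.02202.
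\bibitem{F} A. Farina, \emph{On the classification of solutions of the Lane--Emden equation on unbounded domains of $\R^N$}, J. Math. Pures Appl. 87 (2007).
\bibitem{GS} B. Gidas and J. Spruck, \emph{Global and local behavior of positive solutions of nonlinear elliptic equations}, Comm. Pure Appl. Math. 34 (1981).
\bibitem{Gray} A. Gray, \emph{Tubes}, second edition, Birkh\"auser, 2004.
\bibitem{HV} E. Hebey and M. Vaugon, \emph{Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996).
\bibitem{HP} G. Henry and J. Petean, \emph{On solutions to Hardy--Sobolev equations on Riemannian manifolds}, arXiv:2506.20089.
\bibitem{J} H. Jaber, \emph{Hardy--Sobolev equations on compact Riemannian manifolds}, Nonlinear Anal. 103 (2014).
\bibitem{KMS} M. A. Khuri, F. C. Marques and R. M. Schoen, \emph{A compactness theorem for the Yamabe problem}, J. Differential Geom. 81 (2009).
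\bibitem{L} Y. Y. Li, \emph{Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. 6 (2004).
\bibitem{LZ} Y. Y. Li and M. Zhu, \emph{Yamabe type equations on three dimensional Riemannian manifolds}, Commun. Contemp. Math. 1 (1999).
\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, I, II}, Rev. Mat. Iberoamericana 1 (1985).
\bibitem{MS} G. Mancini and K. Sandeep, \emph{On a semilinear elliptic equation in $\mathbb H^n$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008).
\bibitem{St} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. 187 (1984).
\bibitem{VW} J. V\'etois and S. Wang, \emph{Infinitely many solutions for cubic nonlinear Schr\"odinger equations in dimension four}, Adv. Nonlinear Anal. 8 (2019).
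\end{thebibliography}

\end{document}
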